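\documentclass[11pt]{article}

\usepackage{enumitem}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Non-preemptive Flow-time on Unrelated Machines with Rejections:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
An online scheduler that cannot preempt has no constant competitive ratio for total flow-time.
Lucarelli, Moseley, Thang, Srivastav and Trystram showed that discarding a few jobs removes this obstacle, even on unrelated machines: rejecting a $2\epsilon$ fraction of the jobs suffices for the ratio $2\bigl(\frac{1+\epsilon}{\epsilon}\bigr)^2$.

This paper gives a short, self-contained proof of their theorem with the same constants.
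Each machine keeps a list of jobs, and after every $k=\lceil 1/\epsilon\rceil$ insertions it rejects the first and the last job of the list.
The analysis fixes a future time and follows one integer, the number of jobs expected to be unfinished at that time.
A one-line invariant for this integer accounts for the whole benefit of rejection and leads to the ratio $k(k+3)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suspending a job and resuming it later can be expensive, so many systems run each job without interruption.
For an online scheduler this is a serious restriction.
Once it starts a long job, a burst of short jobs may arrive, and all of them must wait.
As a result, no deterministic algorithm has a constant competitive ratio for total flow-time, even on one machine~\cite{KTW99,CKZ01}, and a faster machine does not repair this~\cite{LTST16}.

In the \emph{rejection model} of Choudhury et al.~\cite{CDGK15}, the algorithm may discard a small fraction of the jobs while the adversary must complete all of them.
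Lucarelli et al.~\cite{LMTST18} proved that this relaxation alone gives a constant ratio on unrelated machines.
Their algorithm is natural, but its analysis needs considerable bookkeeping for jobs that have already left the system.
This paper shows that the bookkeeping can be replaced by a count.

\subsection{Models, Problems and Contribution}

\paragraph{Non-Preemptive Total Flow-time Minimization}
An instance consists of a set $\mathcal{M}$ of machines and a finite set $\mathcal{J}$ of jobs.
Job $j$ is revealed at its release time $r_j\ge 0$, together with its processing time $p_{ij}>0$ on each machine $i$.
A machine executes one job at a time, and completing $j$ on $i$ takes an uninterrupted interval of length $p_{ij}$.
As in~\cite{LMTST18}, the algorithm may reject any unfinished job, including one that is running.
Let $C_j$ be the time at which $j$ is completed or rejected, and let
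\[
\ALG=\sum_{j\in\mathcal{J}}(C_j-r_j).
\]
Thus rejected jobs also pay for their time in the system.
Let $\OPT$ be the minimum total flow-time of an offline schedule that completes every job.
We prove the main result of~\cite{LMTST18}, which is Theorem~1 there.
(The results of that paper on energy objectives are separate and are not considered here.)

\begin{theorem}\label{thm:flow}
For every $\epsilon>0$ there is a deterministic online non-preemptive algorithm on unrelated machines that rejects at most $2\epsilon|\mathcal{J}|$ jobs and satisfies
$\ALG\le 2\bigl(\frac{1+\epsilon}{\epsilon}\bigr)^{2}\,\OPT$.
\end{theorem}

The dispatching rule, the order of execution and the two kinds of rejection come from~\cite{LMTST18}.
Apart from rounding $1/\epsilon$, our only change to the algorithm is that a single counter triggers both rejections.
The simplification lies in the analysis.

The proof in~\cite{LMTST18} is by dual fitting.
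Since a rejection shortens a queue, that proof keeps departed jobs alive until artificial ``definitive'' finishing times.
An induction over events maintains a partition of the pending jobs into groups matched to rejected jobs, subject to these times.
The dual constraints are then checked in three cases.

We instead fix a machine and a future time $t$, and watch the number of jobs that the machine expects to hold at $t$.
An arrival raises this number by at most one, and every $k$-th arrival is followed by a rejection that lowers it if it is positive.
So it never exceeds $1$ plus a $(1-1/k)$ fraction of the total number of raises.
This is Lemma~\ref{lem:count}, and it is the new ingredient.
It supplies the slack that a faster machine would provide, with no artificial finishing times and no matching of pending jobs to rejected ones.
The comparison with $\OPT$ is then a single inequality, averaged over the optimal schedule, so no linear program is needed either.

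\subsection{Related Work}

Lower bounds for non-preemptive flow-time appear in~\cite{KTW99,CKZ01}; see~\cite{GSYZ25} for recent bounds on identical machines.
Resource augmentation was developed in~\cite{KP00,PSTW02}.
With preemption and speed $1+\epsilon$, Chadha et al.~\cite{CGKM09} obtained a constant ratio on unrelated machines, and Anand, Garg and Kumar~\cite{AGK12} analyzed greedy dispatching by dual fitting.
We use their idea of comparing the marginal cost of a job with the projected length of a queue.
In their language, Lemma~\ref{lem:opt} below is dual feasibility followed by weak duality.

Choudhury et al.~\cite{CDGK15} remarked that periodic rejection within classes of jobs can imitate extra speed.
Rejecting a running job once enough jobs have arrived behind it, and charging their wait to that job, is due to Lucarelli, Thang, Srivastav and Trystram~\cite{LTST16}, who also used extra speed.
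Periodically rejecting the longest waiting job in place of that speed is the idea of~\cite{LMTST18}.

For weighted flow-time, Gupta, Kumar and Li~\cite{GKL18} and Lucarelli et al.~\cite{LMTST18w} obtained the ratio $O(1/\epsilon^3)$ by rejecting an $O(\epsilon)$ fraction of the weight.
Both use more elaborate rejection rules and dual fitting, and their bounds do not imply Theorem~\ref{thm:flow}.
We know of no earlier proof of that theorem other than the one in~\cite{LMTST18}.
No result from these papers is used below.

\section{Minimize Total Flow-time}
\label{sec:flow}

\paragraph{The Algorithm}
Fix an integer $k\ge1$.
Each machine $i$ has a list of jobs, initially empty, and a counter $c_i$, initially $0$.
The machine always executes the first job of its list, and a job leaves the list when it is completed or rejected.
The other jobs of the list are \emph{waiting}, and are kept in non-decreasing order of their processing times on $i$.
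Simultaneous events are handled one at a time, completions first, and all other ties are broken in any fixed way.

When a job $j$ arrives, let $W_{ij}$ be the set of jobs waiting on machine $i$, and put
\[
\lambda_{ij}=(k+1)\,p_{ij}+\sum_{\ell\in W_{ij}}\min\{p_{i\ell},p_{ij}\},
\qquad
\lambda_j=\min_{i\in\mathcal{M}}\lambda_{ij}.
\]
The algorithm takes two steps.
\begin{description}
\item[Insertion]
Choose a machine $i=i(j)$ with $\lambda_{ij}=\lambda_j$.
If its list is empty, $j$ becomes the first job; otherwise insert $j$ at its sorted place among the waiting jobs.
Increase $c_i$ by one.
\item[Rejection]
If now $c_i=k$, reject the last job of the list, reject the first job if the list is still nonempty, and reset $c_i$ to $0$.
\end{description}

\paragraph{Definition of Forecasts and Footprints}
At any moment, the \emph{plan} of a machine is the schedule it would follow if no more jobs arrived.
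Fix a time $t$.
At any moment up to time $t$, the \emph{forecast} $n_i(t)$ is the number of jobs in the list of $i$ whose planned completion time is greater than $t$.
We view $n_i(t)$ as a variable that starts at $0$ and is updated as the algorithm runs.
Following the plan does not change it, so only insertions and rejections on $i$ do.

Consider the insertion of $j$ on $i$, and let $C'_\ell$ be the planned completion times just after it, before any rejection.
The \emph{footprint} of $j$ is the set of times
\[
E_j=[r_j,C'_j)\ \cup\bigcup_{\ell\text{ behind }j}[C'_\ell-p_{ij},\,C'_\ell).
\]
A job $\ell$ behind $j$ has $p_{i\ell}\ge p_{ij}$, so its interval lies inside its own planned execution.
Hence the intervals forming $E_j$ are disjoint.
Forecasts change as follows.
\begin{enumerate}[label=(\roman*)]
\item\label{it:up}
\emph{Inserting $j$ raises $n_i(t)$ by one if $t\in E_j$, and otherwise leaves it unchanged.}
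Indeed, $j$ is counted exactly when $t\in[r_j,C'_j)$, and the jobs ahead of $j$ do not move.
A job $\ell$ behind $j$ is delayed by $p_{ij}$, so it is newly counted exactly when $t\in[C'_\ell-p_{ij},C'_\ell)$.
\item\label{it:down}
\emph{A rejection step with $c_i=k$ lowers $n_i(t)$ by at least one or leaves it at zero.}
Indeed, if any job is counted then the last one is, and removing jobs delays no other job.
\end{enumerate}
Finally, over the whole run of the algorithm, define
\[
b_i(t)=\bigl|\{j: i(j)=i,\ t\in E_j\}\bigr|,
\qquad
D=\sum_{i\in\mathcal{M}}\int_0^\infty b_i(t)\,dt=\sum_{j\in\mathcal{J}}|E_j|,
\]
where $|E_j|$ is the total length of $E_j$.
By~\ref{it:up}, $b_i(t)$ is the number of times that $n_i(t)$ is raised.

\paragraph{Analysis}
The first lemma relates the footprints to the cost of the algorithm.
It is the reason for rejecting the first job of the list.

\begin{lemma}\label{lem:cost}
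$\ALG\le D\le\sum_{j}\lambda_j$.
\end{lemma}
\begin{proof}
After all events at time $t$, the forecast $n_i(t)$ equals the number of jobs $j$ on machine $i$ with $r_j\le t<C_j$.
It is at most the number $b_i(t)$ of its raises.
Integrating over $t$ and summing over $i$ gives $\ALG\le D$.

Let $j$ be inserted on $i=i(j)$, and let $q_j$ be the remaining processing time of the job that it finds at the front of the list, with $q_j=0$ if the list is empty.
A waiting job $\ell$ contributes $p_{i\ell}$ to $|E_j|$ if it is ahead of $j$, and $p_{ij}$ if it is behind $j$.
In both cases this is the smaller of the two, so
\[
|E_j|=q_j+p_{ij}+\sum_{\ell\in W_{ij}}\min\{p_{i\ell},p_{ij}\}=\lambda_j+q_j-k\,p_{i(j)j}.
\]
Among any $k$ consecutive insertions on a machine, one is followed by the rejection of the first job.
So each job is found at the front by at most $k$ insertions, and $\sum_j q_j\le k\sum_j p_{i(j)j}$.
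Summing the displayed identity over $j$ gives $D\le\sum_j\lambda_j$.
\end{proof}

The second lemma is the reason for rejecting the last job of the list.

\begin{lemma}\label{lem:count}
At every moment up to time $t$, we have $n_i(t)\le 1+\bigl(1-\frac1k\bigr)b_i(t)$.
\end{lemma}
\begin{proof}
Let $a$ be the number of times that $n_i(t)$ has been raised so far.
We claim that the algorithm maintains
\begin{equation}\label{eq:invariant}
n_i(t)\le\Bigl(1-\frac1k\Bigr)a+\frac{c_i}{k}.
\end{equation}
Initially both sides are $0$.
By~\ref{it:up}, an insertion on $i$ either adds $1$ to both sides, or adds $1/k$ to the right side only.
Resetting $c_i$ subtracts $1$ from the right side and leaves it nonnegative, while by~\ref{it:down} the left side drops by at least $1$ or is zero.
This proves~\eqref{eq:invariant}, and the lemma follows from $a\le b_i(t)$ and $c_i\le k$.
\end{proof}

The third lemma compares the greedy choices with those of the adversary.

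\begin{lemma}\label{lem:opt}
$\sum_j\lambda_j\le(k+3)\,\OPT+\bigl(1-\frac1k\bigr)D$.
\end{lemma}
\begin{proof}
Take any job $j$, any machine $i$ and any $t\ge r_j$, and consider the plan of $i$ just before $j$ is dispatched.
The waiting jobs planned to complete by time $t$ fit into $[r_j,t]$, so they contribute at most $t-r_j$ to the sum in $\lambda_{ij}$.
At most $n_i(t)$ other jobs are waiting, and each contributes at most $p_{ij}$.
By Lemma~\ref{lem:count},
\begin{equation}\label{eq:price}
\lambda_j\le\lambda_{ij}\le(t-r_j)+(k+2)\,p_{ij}+\Bigl(1-\frac1k\Bigr)p_{ij}\,b_i(t).
\end{equation}

Now fix an optimal schedule, and suppose that it runs $j$ on machine $i$ during the interval $T_j$, with flow-time $F^*_j$.
Then $|T_j|=p_{ij}\le F_j^*$, and $t-r_j\le F^*_j$ for all $t\in T_j$.
Averaging~\eqref{eq:price} over $t\in T_j$ gives
\[
\lambda_j\le(k+3)\,F^*_j+\Bigl(1-\frac1k\Bigr)\int_{T_j}b_i(t)\,dt.
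\]
The intervals $T_j$ on any one machine are disjoint, so these integrals add up to at most $D$.
Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
If $\epsilon\ge1/2$, all jobs may be rejected on arrival, at cost $0$.
Otherwise run the algorithm with $k=\lceil1/\epsilon\rceil$, so that $3\le k<\frac{1+\epsilon}{\epsilon}$.
A machine rejects at most two jobs for every $k$ insertions, so at most $2|\mathcal{J}|/k\le2\epsilon|\mathcal{J}|$ jobs are rejected.
Lemmas~\ref{lem:cost} and~\ref{lem:opt} give $D\le(k+3)\,\OPT+(1-\frac1k)D$.
Since $D$ is finite,
\[
\ALG\le D\le k(k+3)\,\OPT\le 2k^2\,\OPT\le2\Bigl(\frac{1+\epsilon}{\epsilon}\Bigr)^2\OPT.\qedhere
\]
\end{proof}

\paragraph{Remark}
The same bound holds if the adversary may preempt and migrate jobs.
Suppose that it runs $j$ on machine $i$ during the set of times $T_{ij}$, so that $\sum_i|T_{ij}|/p_{ij}=1$ and $\sum_i|T_{ij}|\le F_j^*$.
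Dividing~\eqref{eq:price} by $p_{ij}$, integrating over $T_{ij}$ and summing over $i$ and $j$ gives Lemma~\ref{lem:opt} again.

\section{Conclusions}
\label{sec:conclusions}

The theorem of Lucarelli et al.\ follows from counting how often a forecast can rise between periodic rejections.
The count also gives the ratio $k(k+3)=(1+O(\epsilon))/\epsilon^2$, about half of the original one for small $\epsilon$.
One factor of $k$ pays for waiting behind running jobs, and the other comes from the slack $1/k$ in Lemma~\ref{lem:count}.
We do not know whether the ratio $O(1/\epsilon)$ is possible, or whether a similar count can handle weighted jobs.

\end{document}
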